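\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\n}{\vec{n}}
\newcommand{\Ar}{\mathring{A}}
\newcommand{\zb}{\bar{z}}
\newcommand{\wb}{\bar{w}}
\newcommand{\Lr}{\vec{L}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\step}[1]{\par\smallskip\noindent\underline{\bf #1}\par\nobreak\noindent}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{remark}[theo]{Remark}
\numberwithin{equation}{section}

\title{Sharp regularity for minimal bubbling of Willmore surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that Willmore immersions into $\R^3$ converge smoothly across any point at which less than $4\pi$ of Willmore energy concentrates. If the limit has multiplicity $\theta+1$ there, its second residue is at most $\theta/2$. The previous bound, for a simple minimal bubble, was $\theta-1$. Explicit spheres show that $4\pi$ and $\theta/2$ are optimal for every even $\theta\ge2$. We then prove compactness for Willmore immersions with bounded conformal class and energy up to $12\pi$, in every odd genus and in genus two. In the other genera the only possible degeneration is a cyclic triple cover of a round sphere.
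\end{abstract}

\tableofcontents

\section{Introduction}

Let $\Sigma$ be a closed, connected, oriented surface and $\Phi:\Sigma\to\R^3$ an immersion. We write $\n$ for its Gauss map, $H$ and $K$ for its mean and Gauss curvatures, $\Ar$ for its tracefree second fundamental form and $dA$ for its area element. Willmore immersions are the critical points of
$$W(\Phi)=\int_\Sigma H^2\,dA,$$
that is, the solutions of $\Delta_\Phi H+|\Ar|^2H=0$. This equation and the measure $\frac12|\Ar|^2dA=(H^2-K)\,dA$ are M\"obius invariant. So is $W$, as long as the surface avoids infinity. The inversion $x\mapsto (x-y)/|x-y|^2$ is denoted by $\iota_y$.

Sequences of bounded energy are described by the work of Y. Bernard and T. Rivi\`ere. We recall the part of it that we need.

\begin{theo}[\cite{BR14}]\label{weak}
Let $\Phi_k$ be Willmore immersions of $\Sigma$ with bounded energy, whose conformal classes stay in a compact subset of the moduli space. After extraction, and composition with diffeomorphisms of $\Sigma$ and M\"obius transformations, the following holds. The $\Phi_k$ are conformal for smoothly convergent metrics $\bar g_k$ of constant curvature, their images lie in a fixed ball, and
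$$\Phi_k\to\Phi_\infty\quad\text{in }C^\infty_{\rm loc}(\Sigma\setminus Z),$$
where $Z$ is finite and $\Phi_\infty$ is a branched conformal immersion of finite total curvature.
\end{theo}

The Willmore energy that concentrates at $p\in Z$ is
$$\mu(p)=\lim_{r\to0}\ \limsup_{k\to\infty}\int_{\D_r(p)}H_k^2\,dA_k .$$
By the energy identity of \cite{BR14}, it is carried by a tree of bubbles. The case $\mu(p)=0$, in which every bubble at $p$ is a minimal surface, is called \emph{minimal bubbling}. It is \emph{simple} if there is only one bubble. Near $p$ the limit behaves as follows.

\begin{theo}[\cite{KL,BR13}]\label{branch}
Let $\Phi$ be a conformal Willmore immersion of $\D\setminus\{0\}$ with finite area and finite total curvature. Then $\Phi$ extends continuously to $0$, and
$$\Phi_z=\vec Az^\theta(1+o(1))$$
for some $\vec A\ne0$ and some integer $\theta\ge0$. Suppose that the first residue vanishes. Then either $H\equiv0$, or $H\n=\Re(\vec Ez^{-\alpha})+o(|z|^{-\alpha})$ for some $\vec E\ne0$ and some integer $\alpha\le\theta$. If in addition $\theta=0$, then $\Phi$ is a smooth immersion of $\D$.
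\end{theo}

The integer $\theta+1$ is the \emph{multiplicity}, and $\alpha$ is the \emph{second residue}. The first residue is the period of the closed form $d\Lr$ recalled in \eqref{L}. It vanishes for the limits in theorem \ref{weak}.

N. Marque \cite{Mar} proved that a simple minimal bubble forces $\alpha\le\theta-1$ and convergence in $C^{3,\eta}$ for all $\eta<1$. His proof builds on the $\varepsilon$-regularity theorem of \cite{MarEps}. Our main result gives the optimal bound and full regularity, with no assumption on the shape of the bubble tree.

\begin{theo}\label{main}
In the setting of theorem \ref{weak}, let $p\in Z$ satisfy $\mu(p)<4\pi$, and let $\theta+1$ be the multiplicity of $\Phi_\infty$ at $p$. Then $\mu(p)=0$, and $\Phi_k\to\Phi_\infty$ in $C^\infty$ on a neighborhood of $p$. Moreover $\theta$ is even and $|H_\infty|\le C|z|^{-\theta/2}$, so that
$$\alpha\le\frac\theta2 .$$
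\end{theo}

Neither constant can be improved.

\begin{theo}\label{sharp}
For every even $\theta\ge2$ there are two sequences of Willmore immersions of $\s^2$ as in theorem \ref{weak}, each with a single concentration point $p$, of multiplicity $\theta+1$, such that:
\begin{enumerate}
\item[(i)] in the first, the bubbling is minimal and simple, and $\alpha=\theta/2$;
\item[(ii)] in the second, $\mu(p)=4\pi$ and $\alpha=\theta/2+1$.
\end{enumerate}
\end{theo}

For $\theta=2$, these are the degeneration found in \cite{Mar} and its reversal, considered by Y. Bernard, P. Laurain and N. Marque \cite{BLM}. The preprint \cite{MR} of A. Michelat and T. Rivi\`ere states the bound $\alpha\le\theta-1$ with no assumption on the bubbles. We do not use it, and (ii) with $\theta=2$ shows that some assumption is necessary.

We now turn to compactness. For bounded conformal classes, P. Laurain and T. Rivi\`ere \cite{LR} proved it in every positive genus when $\limsup W<12\pi$. In \cite{Mar} the endpoint $12\pi$ is reached for tori, through the uniqueness of the Chen--Gackstatter torus. It is asked there whether, in higher genus, the minimal surfaces of critical total curvature still have an Enneper end. They do.

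\begin{theo}\label{enneper}
Let $X:\Sigma\setminus\{p\}\to\R^3$ be a complete, non-planar minimal immersion of finite total curvature, whose end has multiplicity $3$. Then the Gauss map is unbranched at $p$, as for Enneper's surface, and the inversions of $X$ have second residue $2$ at $p$.
\end{theo}

There is a second kind of branched surface of energy $12\pi$, namely a triple cover of a round sphere. Treating both kinds leads to the following.

\begin{theo}\label{compact}
Let $\Sigma$ have genus $g\ge1$. Let $\Phi_k$ be Willmore immersions of $\Sigma$ whose conformal classes stay in a compact subset of the moduli space, with
$$\limsup_{k\to\infty}W(\Phi_k)\le12\pi .$$
After extraction, and composition with diffeomorphisms and M\"obius transformations, $\Phi_k$ converges in $C^\infty(\Sigma)$.

If $g$ is odd or $g=2$, the limit is a Willmore immersion. If $g\ge4$ is even, the limit is either a Willmore immersion or the projection $w$, onto a round sphere, of a curve
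\begin{equation}\label{curve}
G^3=P(w)/Q(w),
\end{equation}
where $P$ and $Q$ are coprime polynomials of degree $g/2+1$ with simple roots.
\end{theo}

\begin{proof}
By proposition \ref{reduction} below, the convergence is smooth. Suppose that the limit $\Phi_\infty$ has a branch point $p$. By the same proposition, $W(\Phi_\infty)=12\pi$, and every branch point has multiplicity $3$ and $\alpha\le1$. By \eqref{liyau}, the inversion $X$ of $\Phi_\infty$ centered at $\Phi_\infty(p)$ is minimal, with a single end, of multiplicity $3$.

If $X$ is not planar, it has no branch point by lemma \ref{density}. Then theorem \ref{enneper} contradicts $\alpha\le1$. Hence $\Phi_\infty$ is a triple cover of a round sphere, totally ramified at each branch point, and proposition \ref{cover} concludes the proof.
\end{proof}

\begin{cor}\label{delta}
Let $\mathcal K$ be a compact subset of the moduli space in genus $g\ge1$. If $g\ge4$ is even, assume that $\mathcal K$ contains no curve \eqref{curve}. Then there is $\delta>0$ such that the Willmore immersions with conformal class in $\mathcal K$ and $W\le12\pi+\delta$ form a compact set in $C^\infty$, modulo diffeomorphisms and M\"obius transformations.
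\end{cor}

The hexagonal torus is a totally ramified triple cover of the sphere. This possible limit is not discussed in the arXiv version of \cite{Mar}, so theorem \ref{compact} also completes the argument given there for tori.

Two questions remain open. We do not exclude the curves \eqref{curve} in even genus $g\ge4$; they form a family of complex dimension $g-1$ in a moduli space of dimension $3g-3$. Nor do we reach $16\pi$, the energy at which compactness is known to fail for spheres.

Section \ref{sec-ex} builds the examples of theorem \ref{sharp}. Section \ref{sec-dirac} rewrites the Willmore equation as a cubic Dirac system, which does not degenerate at branch points. Section \ref{sec-reg} deduces theorem \ref{main}. Section \ref{sec-limit} studies the limits at energy $12\pi$. The appendix collects the standard facts that we use.

\section{Proof of theorem \ref{sharp}}\label{sec-ex}

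We use the spinor form of the Weierstrass representation (see \cite{KS,Tai}). A conformal immersion $\Phi=(x_1,x_2,x_3)$ of a disk has a smooth, nowhere vanishing spinor $s=(a,b)\in\C^2$, unique up to sign, such that
\begin{equation}\label{spinor}
\Phi_z=\tfrac12\big(a^2-b^2,\ i(a^2+b^2),\ 2ab\big).
\end{equation}
Then $|\Phi_x|=|s|^2$ and
\begin{equation}\label{normal}
n_1+in_2=\frac{2\bar ab}{|s|^2},\qquad n_3=\frac{|b|^2-|a|^2}{|s|^2}.
\end{equation}
Throughout the paper the horizontal coordinate is $w=x_1-ix_2$. The immersion is minimal exactly when $s$ is holomorphic, and in that case
\begin{equation}\label{weier}
w=\int a^2dz-\overline{\int b^2dz},\qquad x_3=2\Re\int ab\,dz .
\end{equation}

\begin{lem}\label{end}
Let $X$ be a minimal end with $a=a_0z^{-m-1}(1+O(z))$ and $b=b_0z^{-j}(1+O(z))$, where $m\ge1$, $0\le j\le m$ and $a_0b_0\ne0$. Then $\iota_y\circ X$ has multiplicity $N=2m+1$ and second residue $m+j$ at $0$.
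\end{lem}

\begin{proof}
To leading order, $w=-a_0^2z^{-N}/N$, $x_3=-\frac2{m+j}\Re(a_0b_0z^{-m-j})$, $n_1+in_2=2b/a$ and $n_3=-1$. Hence
$$\langle X-y,\n\rangle=2\Big(\frac1{m+j}-\frac1N\Big)\Re\big(a_0b_0z^{-m-j}\big)+o(|z|^{-m-j}).$$
The mean curvature of $\iota_y\circ X$ is $\pm2\langle X-y,\n\rangle$.
\end{proof}

\begin{proof}[Proof of theorem \ref{sharp}]
Set $m=\theta/2$, $N=2m+1$ and $\nu=\varepsilon^m$, with $\varepsilon>0$ small. Consider
$$a=\frac{z^m}{z^N-\nu},\qquad b=\frac{mz^N+(m+1)\nu}{z^N-\nu}.$$
These functions have no common zero. Differentiation shows that $a^2$, $ab$ and $b^2$ have the primitives
$$-\frac1{N(z^N-\nu)},\qquad-\frac{z^{m+1}}{z^N-\nu},\qquad\frac{z\big(m^2z^N-(m+1)^2\nu\big)}{z^N-\nu}.$$
With these primitives, \eqref{weier} defines a minimal immersion $X_\varepsilon$. It has $N+1$ embedded planar ends, at the roots of $z^N=\nu$ and at $\infty$. By \cite{Bry}, its inversions about points off the surface are smooth Willmore immersions of $\s^2$, of energy $4\pi(N+1)$.

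\step{Step 1: The first sequence}
Away from $0$, $X_\varepsilon$ converges to the minimal surface $X_0$ with spinor $(z^{-m-1},m)$. It has an end of multiplicity $N$ at $0$ and an embedded planar end at $\infty$. By lemma \ref{ball} we can choose $\varepsilon\to0$ along a sequence, and a point $y$ at a fixed positive distance from all the $X_\varepsilon$.

By \eqref{liyau}, $W(\iota_y\circ X_0)=4\pi(N+1)$. So no Willmore energy is lost along $\iota_y\circ X_\varepsilon$. Lemma \ref{end} with $j=0$ gives $\alpha=m$ at $0$.

To identify the bubble, set $\widetilde X_\varepsilon(\zeta)=\varepsilon^{-1}\big(X_\varepsilon(\varepsilon\zeta)-X_\varepsilon(0)\big)$. Its spinor converges on compact subsets of $\C$ to $-(\zeta^m,m+1)$. This is the spinor of an Enneper surface $E_m$ of order $m$. Since $|X_\varepsilon(0)|\to\infty$, the inversion acts at this scale as a similarity in the limit. Thus a copy of $E_m$ is blown at $0$. The Gauss maps of $X_\varepsilon$, $X_0$ and $E_m$ have degrees $2m+1$, $m+1$ and $m$. Hence this bubble carries all the lost tracefree curvature, and the bubbling is simple.

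\step{Step 2: The second sequence}
Choose $y$ in the same way for the surfaces $\widetilde X_\varepsilon$. Then $\iota_y\circ\widetilde X_\varepsilon$ converges to $\iota_y\circ E_m$ away from $\zeta=\infty$. The limit has energy $4\pi N$, so $\mu(\infty)=4\pi$. In the coordinate $z=1/\zeta$, the spinor of $E_m$ is $\pm i(z^{-m-1},(m+1)z^{-1})$. Lemma \ref{end} with $j=1$ gives $\alpha=m+1$.
\end{proof}

\section{The Willmore equation in local conformal charts}\label{sec-dirac}

\subsection{Structure equations}

Let $\Phi:\D\to\R^3$ be a conformal immersion. Put $e^\lambda=|\Phi_x|$ and $\Omega=2\langle\Phi_{zz},\n\rangle$, where $\langle\cdot,\cdot\rangle$ is complex bilinear. Then
\begin{equation}\label{structure}
\begin{aligned}
\Phi_{z\zb}&=\tfrac12He^{2\lambda}\n,&\Phi_{zz}&=2\lambda_z\Phi_z+\tfrac12\Omega\n,\\
\n_z&=-H\Phi_z-\Omega e^{-2\lambda}\Phi_{\zb},\qquad&\Omega_{\zb}&=e^{2\lambda}H_z .
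\end{aligned}
\end{equation}
These equations give
$$\big(H_z\n+H\Omega e^{-2\lambda}\Phi_{\zb}\big)_{\zb}=\big(H_{z\zb}+\tfrac12|\Omega|^2e^{-2\lambda}H\big)\n+e^{-2\lambda}\big(H_{\zb}\Omega\Phi_{\zb}-H_z\bar\Omega\Phi_z\big).$$
The Willmore equation says that the coefficient of $\n$ vanishes, and the last term is purely imaginary. So if $\Phi$ is Willmore, there is $\Lr:\D\to\R^3$, unique up to a constant, with
\begin{equation}\label{L}
\Lr_z=-i\big(H_z\n+H\Omega e^{-2\lambda}\Phi_{\zb}\big).
\end{equation}
Up to normalization, this is the conservation law of T. Rivi\`ere \cite{Riv}.

Define the antilinear map $J(a,b)=(\bar b,-\bar a)$, so that $J^2=-1$. The vectors $s$ and $Js$ form an orthogonal basis of $\C^2$ for the Hermitian product $(\cdot,\cdot)$. Write \eqref{spinor} as $\Phi_z=B(s,s)$, with $B$ symmetric and bilinear. Then $2B(s,Js)=e^\lambda\n$. Differentiating $B(s,s)$ and comparing with \eqref{structure}, we get
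\begin{equation}\label{ds}
s_{\zb}=UJs,\qquad s_z=\lambda_zs+\tfrac12\Omega e^{-\lambda}Js,\qquad\text{where }U=\tfrac12He^\lambda .
\end{equation}
Note that $\int H^2dA=4\int U^2dxdy$.

\subsection{A second spinor}

\begin{prop}\label{dirac}
Let $\Phi:\D\to\R^3$ be a conformal Willmore immersion, and set
\begin{equation}\label{t}
t=\big(H+i\langle\Lr,\n\rangle\big)s-2ie^{-\lambda}\langle\Lr,\Phi_z\rangle Js .
\end{equation}
Then
\begin{equation}\label{system}
s_{\zb}=UJs,\qquad t_{\zb}=UJt,\qquad U=\tfrac12\Re(t,s).
\end{equation}
\end{prop}

\begin{proof}
Write $t=fs+\tilde fJs$. Then $\Re(t,s)=H|s|^2=2U$. By \eqref{ds},
$$(Js)_{\zb}=J(s_z)=\lambda_{\zb}Js-\tfrac12\bar\Omega e^{-\lambda}s .$$
Hence $t_{\zb}=UJt$ is equivalent to the two equations
$$f_{\zb}=\tfrac12\bar\Omega e^{-\lambda}\tilde f-U\overline{\tilde f},\qquad(e^\lambda\tilde f)_{\zb}=Ue^\lambda(\bar f-f).$$
By \eqref{L}, $\langle\Lr_{\zb},\n\rangle=iH_{\zb}$ and $\langle\Lr_{\zb},\Phi_z\rangle=0$. Therefore
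$$f_{\zb}=i\langle\Lr,\n_{\zb}\rangle=-iH\langle\Lr,\Phi_{\zb}\rangle-i\bar\Omega e^{-2\lambda}\langle\Lr,\Phi_z\rangle,\qquad(e^\lambda\tilde f)_{\zb}=-iHe^{2\lambda}\langle\Lr,\n\rangle .$$
These are the required equations.
\end{proof}

\begin{remark}
The ingredients of \eqref{system} are known. The spinor $t$ is a form of the one-step B\"acklund transform of quaternionic surface theory \cite{BFLPP}, and a function of the form $H+i\langle\Lr,\n\rangle$ appears in \cite{Mar}. Small energy estimates for cubic Dirac equations are studied in \cite{CJW}. What matters here is that the conformal factor does not appear in \eqref{system}. A branch point is simply a zero of $s$.
\end{remark}

\section{Smooth convergence}\label{sec-reg}

Let $T$ be the Cauchy transform, so that $\partial_{\zb}T=\mathrm{Id}$. It maps $L^q(\C)$ to $L^p(\C)$ when $1<q<2$ and $\frac1p=\frac1q-\frac12$. The threshold $4\pi$ comes from C. B\"ar's inequality \cite{Bar}: for any metric on $\s^2$, every eigenvalue $\Lambda$ of the Dirac operator satisfies $\Lambda^2\,\mathrm{Area}\ge4\pi$.

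\begin{lem}\label{L4}
Let $U\in C_c^\infty(\C,\R)$ satisfy $\|U\|_{L^2}^2\le\pi-\delta$, with $\delta>0$. Then, for all $\xi\in C_c^\infty(\C,\C^2)$,
$$\|\xi\|_{L^4}\le C(\delta)\,\|\xi_{\zb}-UJ\xi\|_{L^{4/3}} .$$
\end{lem}

\begin{proof}
Let $\rho=\big(U^2+\frac\delta{2\pi}(1+|z|^2)^{-2}\big)^{1/2}$. Then $\rho\ge|U|$, and $\rho^2|dz|^2$ is a smooth metric on $\s^2$ of area $\|\rho\|_2^2\le\pi-\delta/2$. The flat Dirac operator is $2J\partial_{\zb}$. By conformal covariance, B\"ar's inequality reads
$$\|\rho^{1/2}\psi\|_2\le\pi^{-1/2}\|\rho\|_2\,\|\rho^{-1/2}\psi_{\zb}\|_2$$
for every smooth spinor $\psi$ on $\s^2$.

Put $f=\xi_{\zb}-UJ\xi$ and $\psi=T(UJ\xi)$, so that $\xi=\psi+Tf$. Near infinity $\psi$ is holomorphic and $O(1/z)$, so it extends to a smooth spinor on $\s^2$. Thus
$$\|\rho^{1/2}\xi\|_2\le\pi^{-1/2}\|\rho\|_2\|\rho^{1/2}\xi\|_2+\|\rho\|_2^{1/2}\|Tf\|_4 ,$$
which gives $\|\rho^{1/2}\xi\|_2\le C(\delta)\|f\|_{4/3}$. Finally $\|U\xi\|_{4/3}\le\|\rho\|_2^{1/2}\|\rho^{1/2}\xi\|_2$, and $\xi=T(UJ\xi+f)$.
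\end{proof}

Near any point of $\Sigma$ we may choose $\bar g_k$-conformal charts that converge smoothly. Theorem \ref{main} therefore follows from its local version.

\begin{prop}\label{local}
Let $\Phi_k:\D\to\R^3$ be conformal Willmore immersions that converge in $C^\infty_{\rm loc}(\D\setminus\{0\})$ to an immersion $\Phi$ of finite total curvature. Assume that $\mu(0)<4\pi$. Then $\mu(0)=0$. For suitable choices of signs and constants, $s_k$ and $t_k$ converge in $C^\infty_{\rm loc}(\D)$, and so does $\Phi_k$. Moreover $\theta$ is even and $|H|\le C|z|^{-\theta/2}$.
\end{prop}

\begin{proof}
Fix $z_0\ne0$. Normalize $\Lr_k(z_0)=0$, and choose the sign of $s_k$ so that $s_k(z_0)$ converges. Then $s_k\to s$ and $t_k\to t$ in $C^\infty_{\rm loc}(\D\setminus\{0\})$.

\step{Step 1: No energy concentrates}
There are $r_0,\delta>0$ such that $\int_{\D_{3r_0}}U_k^2\le\pi-\delta$ for large $k$. For $r\le r_0$, let $\chi$ be a cutoff function supported in $\D_{2r}$, equal to $1$ on $\D_r$, with $\|\nabla\chi\|_2\le C$. Apply lemma \ref{L4} to $\chi s_k$ and $\chi t_k$, after cutting off $U_k$ outside $\D_{2r_0}$. We get
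\begin{equation}\label{annulus}
\|s_k\|_{L^4(\D_r)}\le C\|s_k\|_{L^4(\D_{2r}\setminus\D_r)},\qquad\|t_k\|_{L^4(\D_r)}\le C\|t_k\|_{L^4(\D_{2r}\setminus\D_r)},
\end{equation}
with $C$ independent of $r$ and $k$. Taking $r=r_0$ shows that $s_k$ and $t_k$ are bounded in $L^4(\D_{r_0})$. In particular $s\in L^4(\D_{r_0})$, and $\Phi$ has finite area near $0$. Then \eqref{system} and \eqref{annulus} give
$$\limsup_k\|U_k\|_{L^2(\D_r)}\le C\limsup_k\|s_k\|_{L^4(\D_r)}\le C\|s\|_{L^4(\D_{2r})}\xrightarrow[r\to0]{}0 .$$
Hence $\mu(0)=0$.

\step{Step 2: Bootstrap}
For $\xi=s_k$ or $\xi=t_k$ we have $\chi\xi=T(U_kJ\chi\xi+\chi_{\zb}\xi)$. Thus
$$\|\chi\xi\|_8\le C\|U_k\|_{L^2(\D_{2r})}\|\chi\xi\|_8+C\|\chi_{\zb}\xi\|_{8/5}.$$
For a fixed small $r$ and large $k$, the first term on the right can be absorbed. The second is bounded. So $s_k$ and $t_k$ are bounded in $L^8(\D_r)$, and the cubic right-hand sides of \eqref{system} are bounded in $L^{8/3}(\D_r)$. Therefore $s_k$ and $t_k$ are locally bounded in $W^{1,8/3}\subset C^{0,1/4}$. Schauder estimates for $\partial_{\zb}$ then bound all derivatives. Hence $s_k$ and $t_k$ converge smoothly across $0$, and so does $\Phi_k$ by \eqref{spinor}.

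\step{Step 3: The second residue}
By theorem \ref{branch}, $|s|$ is comparable to $|z|^{\theta/2}$. Since $s$ is smooth, $\theta/2$ is an integer. Since $t$ is bounded, \eqref{t} gives $|H|\le|t|/|s|\le C|z|^{-\theta/2}$.
\end{proof}

\section{Conditions on the limit surface}\label{sec-limit}

\subsection{Reduction to minimal bubbling}

We begin with two observations on limits.

First, suppose that the spinor of a branched immersion is single-valued on a punctured disk. Since $\Phi_z=\vec Az^\theta(1+o(1))$, one of the squares $a^2$, $b^2$ has winding number $\theta$. So $\theta$ is even. This applies to the limits in theorem \ref{weak}, and recovers the parity result of \cite{LR}.

The second observation is the following lemma.

\begin{lem}\label{noconc}
Let $\Phi_k:\D\to\R^3$ be conformal Willmore immersions that converge in $C^\infty_{\rm loc}(\D\setminus\{0\})$ to an immersion of finite area and finite total curvature. Suppose that the measures $|\Ar_k|^2dA_k$ have uniformly bounded densities with respect to $dxdy$. Then $\theta=0$ and the convergence is smooth across $0$.
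\end{lem}

\begin{proof}
Liouville's equation gives
$$\frac12\int_{\D_r}|\Ar_k|^2dA_k=\int_{\D_r}H_k^2\,dA_k+\int_{\partial\D_r}\partial_r\lambda_k .$$
Let $k\to\infty$, and then $r\to0$. We obtain $0=\mu(0)+2\pi\theta$. Both terms are nonnegative, so both vanish, and proposition \ref{local} applies.
\end{proof}

For an immersion $\Phi$ of a surface of positive genus, let $\bar g$ be the conformal metric of constant curvature and unit area. Let $M(\Phi)$ be the maximum of the density of $|\Ar|^2dA$ with respect to the area element of $\bar g$. This number is invariant under diffeomorphisms and M\"obius transformations. By lemma \ref{noconc}, a sequence as in theorem \ref{weak} converges smoothly to an immersion if and only if $M(\Phi_k)$ is bounded.

\begin{prop}\label{reduction}
Let $g\ge1$, and let $\Phi_k$ be as in theorem \ref{weak}, with $\limsup W(\Phi_k)\le12\pi$. Then a subsequence converges to $\Phi_\infty$ in $C^\infty(\Sigma)$. If $\Phi_\infty$ is branched, then $W(\Phi_\infty)=12\pi$, and each branch point has multiplicity $3$ and $\alpha\le1$.
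\end{prop}

\begin{proof}
We may assume that $M(\Phi_k)\to\infty$. It suffices to show that $W(\Phi_\infty)\ge12\pi$. Indeed, no energy can then be lost, so theorem \ref{main} applies at every point of $Z$. The multiplicities are odd, and at most $3$ by \eqref{liyau}.

If $\Phi_\infty$ is branched, it has a point of multiplicity at least $3$, and \eqref{liyau} gives the claim. Assume from now on that it is unbranched. It is then a smooth immersion by theorem \ref{branch}.

\step{Step 1: A bubble of energy at least $12\pi$}
Let the maximum $M(\Phi_k)=\varepsilon_k^{-2}$ be attained at $x_k$. After extraction, $x_k$ tends to a point of $Z$. Consider $\Phi_k(x_k+\varepsilon_kz)$ in conformal charts. By proposition \ref{localcomp}, after similarities these maps converge to a conformal immersion on $\C$ minus a finite set. By lemma \ref{ball}, we may follow these similarities by a fixed inversion so that the whole closed surfaces stay in a fixed ball.

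This gives M\"obius transformations $\Theta_k$ such that $\Psi_k=\Theta_k\circ\Phi_k(x_k+\varepsilon_k\,\cdot)$ converges, away from a finite set, to an immersion $\Psi$ of finite area and finite total curvature. The densities of $|\Ar|^2dA$ for $\Psi_k$ are uniformly bounded, and bounded below at $0$. By lemma \ref{noconc}, the convergence is smooth on all of $\C$. So $\Psi$ is a Willmore immersion of $\C$, and it is not totally umbilic.

Since $\C$ is simply connected, $\Psi$ has odd multiplicity and vanishing first residue at $\infty$. If this multiplicity is at least $3$, then $W(\Psi)\ge12\pi$ by \eqref{liyau}. If it is $1$, then $\Psi$ is a smooth Willmore sphere which is not round, and $W(\Psi)\ge16\pi$ by R. Bryant's classification \cite{Bry}.

\step{Step 2: The limit is conformally minimal}
We have $W(\Theta_k\circ\Phi_k)=W(\Phi_k)$. By step 1, the energy of $\Theta_k\circ\Phi_k$ on any compact subset of $\Sigma\setminus Z$ therefore tends to $0$. Up to a similarity, $\Theta_k=\iota_{y_k}$ with $y_k\in\R^3\cup\{\infty\}$, where $\iota_\infty$ is the identity. We may assume that $y_k\to y$. Then $\iota_y\circ\Phi_\infty$ is minimal. In particular $y\ne\infty$, since $\Sigma$ is closed.

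This minimal surface is complete, has finite total curvature, and has $\Theta(y)\ge1$ embedded ends, in the notation of \eqref{liyau}. With one end it would be a plane, by lemma \ref{density}. With two it would be a catenoid, by R. Schoen's theorem \cite{Sch}. Since $g\ge1$, we conclude that $\Theta(y)\ge3$, and $W(\Phi_\infty)\ge12\pi$.
\end{proof}

\begin{proof}[Proof of corollary \ref{delta}]
If no $\delta$ works, then $M$ is unbounded on each of the sets $\{W\le12\pi+1/k\}$. So there are $\Phi_k$ with conformal class in $\mathcal K$, $W(\Phi_k)\le12\pi+1/k$ and $M(\Phi_k)\ge k$. By theorem \ref{compact}, a subsequence converges smoothly to an immersion. Then $M$ is bounded along it, a contradiction.
\end{proof}

\subsection{Proof of theorem \ref{enneper}}

We use T. Banchoff's theorem \cite{Ban}: a generic immersion of a closed surface $\Sigma$ in $\R^3$ has a number of triple points congruent to $\chi(\Sigma)$ modulo $2$. The idea of combining it with the Li--Yau inequality comes from the study of projective planes; see \cite{Kus}. We set $\omega=e^{2\pi i/3}$.

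\begin{proof}
Rotate $X$ so that $b/a$ vanishes at $p$. Then $a$ has a double pole at $p$, and $b$ has at most a simple pole. If $b$ has a pole, the Gauss map is unbranched, and lemma \ref{end} with $m=j=1$ gives $\alpha=2$. Suppose that $b$ is holomorphic at $p$. We will reach a contradiction.

\step{Step 1: The end as a three-valued graph}
Since there is only one end, $X_z\,dz$ has no residue. By \eqref{weier}, $w=c_1z^{-3}(1+O(z))$ with $c_1\ne0$, and $x_3=\Re(c_2/z)+O(1)$. Here $c_2\ne0$, for otherwise $x_3$ would be a bounded harmonic function and $X$ would be planar. A cube root $\zeta$ of $w$ is a smooth coordinate on the end. In this coordinate the end is
\begin{equation}\label{graph}
\zeta\mapsto(\zeta^3,f(\zeta)),
\end{equation}
with $f=\Re(c\zeta)+O(1)$ and $c\ne0$.

For any real function $f$ on an annulus centered at $0$, the map \eqref{graph} is an immersion. Set
$$\hat f(\zeta)=f(\zeta)+\omega^{-1}f(\omega\zeta)+\omega^{-2}f(\omega^2\zeta).$$
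Then $\hat f(\omega\zeta)=\omega\hat f(\zeta)$. The triple points of \eqref{graph} correspond to the orbits of zeros of $\hat f$ under $\zeta\mapsto\omega\zeta$. Nondegenerate zeros give transverse triple points. For the end of $X$ we have $\hat f=\frac32c\zeta+O(1)$, which has winding number $1$ on large circles.

\step{Step 2: Closing the surface}
We work in $(\C\cup\{\infty\})\times\R$, which is diffeomorphic to an open subset of $\R^3$. Keep the part of $X$ in $\{|w|\le R\}$, with $R$ large.

The end of Enneper's surface has the form $(\xi^3,\Re(c'\xi^2)+O(|\xi|))$ with $c'\ne0$. Take its part in $\{|w|\le R'\}$, with $R'$ large, and move it by $(w,x_3)\mapsto(2RR'/w,x_3)$. We get an immersed disk in $\{|w|\ge2R\}$. Near its boundary it has the form \eqref{graph}, with $\zeta$ proportional to $1/\xi$. There $\hat f$ has winding number $-2$. By lemma \ref{density}, neither of the two pieces has a triple point.

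Join the pieces by \eqref{graph} over $R\le|\zeta|^3\le2R$, where $f$ is a smooth interpolation. If $\varphi(\omega\zeta)=\omega\varphi(\zeta)$, adding $\frac23\Re\varphi$ to $f$ adds $\varphi$ to $\hat f$. So we can arrange that the zeros of $\hat f$ are nondegenerate. Their algebraic number is $-2-1=-3$, so they form an odd number of orbits.

We have built an immersion of $\Sigma$ with an odd number of triple points, all transverse. A small perturbation makes it generic without changing this number. Since $\chi(\Sigma)$ is even, this contradicts Banchoff's theorem.
\end{proof}

\begin{remark}
Orientability is essential. The minimal M\"obius strip of W. Meeks \cite{Mee} has a single end, of multiplicity $3$, at which the Gauss map is branched.
\end{remark}

\subsection{Triple covers of a round sphere}

\begin{prop}\label{cover}
Let $\Phi_k$ be Willmore immersions of a surface of genus $g\ge1$, as in theorem \ref{weak}. Suppose that they converge in $C^\infty(\Sigma)$ to a triple cover $\Phi_\infty$ of a round sphere $S$, totally ramified at each branch point. Then $g$ is even, $g\ge4$, and the cover has the form \eqref{curve}.
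\end{prop}

The proof takes the rest of this section. Orient $S$ so that the cover is holomorphic. It has $g+2$ branch points, by the Riemann--Hurwitz formula. Its monodromy is generated by $3$-cycles, so it is cyclic. Let $\gamma$ generate the deck group. A branch point $p$ is \emph{positive} if $\gamma'(p)=\omega$, and \emph{negative} if $\gamma'(p)=\bar\omega$.

A \emph{flat chart} is a M\"obius transformation that sends $S$ to $\{x_3=0\}\cup\{\infty\}$ and a fixed side of $S$ to $\{x_3>0\}$, in such a way that $w$ is holomorphic on $S$. Infinitesimal heights above $S$ change between flat charts by the rule $\tilde u=|d\tilde w/dw|\,u$. We call functions on $\Sigma$ with this transformation rule \emph{densities}. The biharmonic equation $u_{ww\wb\wb}=0$ for a density does not depend on the chart. At a branch point we use a flat chart and a coordinate $z$ such that $w=z^3$.

Let $\J$ be the complex vector space of densities $F$ such that:
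\begin{itemize}
\item $F\circ\gamma=\omega F$;
\item $F$ is smooth and biharmonic away from the branch points;
\item $F=O(|z|^2)$ and $F_{w\wb}=O(|z|^{-1})$ at each branch point.
\end{itemize}
Near a branch point, each $F\in\J$ can be written as
\begin{equation}\label{expansion}
F=f_1+\wb f_2+\overline{f_3+\wb f_4},\qquad f_j\text{ holomorphic in }z,\quad f_j=O(z^2).
\end{equation}
Indeed, $F_{w\wb}$ is harmonic, with at most a simple pole, and equivariance excludes a logarithm. Integrating its holomorphic and antiholomorphic parts gives $f_2$ and $f_4$. What remains of $F$ is harmonic and $O(|z|^2)$.

At a positive point, equivariance shows that $f_1,f_2$ contain only powers $z^{3j+1}$, and $f_3,f_4$ only powers $z^{3j+2}$. At a negative point the roles are exchanged. Hence there is a constant $\delta_p$ such that
\begin{equation}\label{lead}
F=\delta_p\zb^2+O(|z|^4)\quad(p\text{ positive}),\qquad F=\delta_pz^2+O(|z|^4)\quad(p\text{ negative}).
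\end{equation}
In both cases we can write
\begin{equation}\label{AB}
g_1:=f_1+f_3=Az^2+A'z^4+O(z^5),\qquad g_2:=f_2+f_4=Bz^2+B'z^4+O(z^5).
\end{equation}

\begin{lem}\label{linear}
Under the assumptions of proposition \ref{cover}, there is a nonzero $F\in\J$ such that $AB'=A'B$ at every branch point, in every flat chart.
\end{lem}

\begin{proof}
\step{Step 1: Normalization}
View $\Phi_k$ as a map into $\s^3\subset\R^4$, with $S=\{X_4=0\}$. Put $\Lambda_k=(1,\Phi_k^1,\Phi_k^2,\Phi_k^3)$. Equip $\Sigma$ with the pullback of the area form of $S$. There are vectors $c_k\to0$ in $\R^4$ such that $\Phi_k^4-c_k\cdot\Lambda_k$ is $L^2$-orthogonal to the components of $\Lambda_\infty$.

Compose with M\"obius transformations that tend to the identity and send the sphere $\{X_4=c_k\cdot(1,X_1,X_2,X_3)\}$ to $S$. The new $\Phi_k^4$ is the previous function $\Phi_k^4-c_k\cdot\Lambda_k$, times a factor that tends uniformly to $1$. Let $\eta_k=\max|\Phi_k^4|$. It is positive, since $\Sigma$ does not immerse in $S$. Any uniform limit of $\Phi_k^4/\eta_k$ is then nonzero and orthogonal to the components of $\Lambda_\infty$.

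\step{Step 2: Convergence of the heights}
In a flat chart, let $u_k$ be the third coordinate of $\Phi_k$. Away from the branch points, $\Phi_k$ is locally the graph of a function that tends smoothly to $0$. The Willmore equation for this graph can be read as a linear homogeneous equation whose coefficients tend to those of $\Delta^2$. By Schauder estimates, $u_k=O(\eta_k)$ there in every $C^j$ norm, and the limits of $u_k/\eta_k$ are biharmonic.

Now take a small disk around a branch point. By proposition \ref{local}, $s_k=(a_k,b_k)$ converges smoothly to $(a,0)$, with $a^2=w_z=3z^2$, and $U_k$ is bounded in every $C^j$ norm. On an annulus around the point, $H_k$, $d\Lr_k$ and $b_k=\partial_zu_k/a_k$ are $O(\eta_k)$. Normalize $\Lr_k$ to vanish at a point of this annulus. Then $t_k=O(\eta_k)$ on the annulus.

By \eqref{annulus} and the linear equation $\partial_{\zb}t_k=U_kJt_k$, we get $t_k=O(\eta_k)$ in every $C^j$ norm on the disk. The same then holds in turn for $U_k=\frac12\Re(t_k,s_k)$, for $b_k$, which solves $\partial_{\zb}b_k=-U_k\bar a_k$, and for $\partial_zu_k=a_kb_k$.

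After extraction, $u_k/\eta_k$ therefore converges smoothly on all of $\Sigma$ to a real density $u$. Since $a(0)=0$, we have $du=0$ at the branch points. Put $h=u_{w\wb}$. Away from the branch points, using $w$ as the coordinate in the limit,
\begin{equation}\label{limits}
\frac{H_k}{\eta_k}\to-2h,\qquad\frac{\Omega_k}{\eta_k}\to-2u_{ww},\qquad\frac{n_{k,1}+in_{k,2}}{\eta_k}\to2u_w .
\end{equation}
Since $|H_k|\le|t_k|/|s_k|$, we get $h=O(|z|^{-1})$.

Decompose $u=u_0+F+\bar F$, with $u_0\circ\gamma=u_0$ and $F\circ\gamma=\omega F$. Then $F\in\J$. The part $u_0$ descends to $S$. It is bounded near each branch value, and $(u_0)_{w\wb}=O(|w|^{-1/3})$ there, so these singularities are removable. A smooth biharmonic density on $S$ is a linear combination of $1$, $w$, $\wb$ and $|w|^2$. On $\s^3$, these correspond to the components of $\Lambda_\infty$. By step 1, $u_0=0$ and $F\ne0$.

\step{Step 3: The flux condition}
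The form $d\Lr_k$ has no period on the circle $|z|=r$. By \eqref{L} and \eqref{limits}, its horizontal component $dL_{k,1}+i\,dL_{k,2}$ is of order $\eta_k^2$. Dividing by $-4i\eta_k^2$ and passing to the limit gives
$$\oint_{|z|=r}(hu_{ww}-h_wu_w)\,dw+h_{\wb}u_w\,d\wb=0 .$$
Here $u=2\Re(g_1+\wb g_2)$. With primes on $g_1,g_2$ denoting derivatives in $w$,
$$h=g_2'+\overline{g_2'},\qquad u_w=g_1'+\wb g_2'+\overline{g_2},\qquad u_{ww}=g_1''+\wb g_2''.$$
Expand the integrand in powers of $w^{1/3}$ and $\wb^{1/3}$. Only the terms $dw/w$ and $d\wb/\wb$ contribute to the coefficient of $r^0$ in the integral. By \eqref{AB}, the only such term comes from $(g_2'g_1''-g_2''g_1')\,dw$, and equals $\frac{16}{27}(A'B-AB')\,dw/w$. Hence $AB'=A'B$.
\end{proof}

The next lemma is a linearized form of the equality case in the Li--Yau inequality. A zero of $F$ away from the branch points corresponds to a triple point.

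\begin{lem}\label{nozero}
Let $F\in\J$ be nonzero. Then $\delta_p\ne0$ at every branch point $p$, and $F$ has no zero other than the branch points.
\end{lem}

\begin{proof}
Suppose that $x\in S$ is either (i) a branch value with $\delta_p=0$, or (ii) a regular value above which $F$ vanishes. In case (ii), $F$ vanishes on all three sheets, by equivariance. Take a flat chart with $x=\infty$, and put $h=F_{w\wb}$.

\step{Step 1: $F$ is harmonic in this chart}
We have $F=|w|^2\tilde F(1/w)$, where $\tilde F$ is the expression of $F$ in a chart centered at $x$. In case (i), \eqref{lead} gives $F=O(|w|^{2/3})$ and $h=O(|w|^{-4/3})$. In case (ii), on a given sheet,
\begin{equation}\label{planes}
F=c\,w+c'\wb+O(1),\qquad h=O(|w|^{-2}).
\end{equation}
In both cases, differentiating gains a factor $|w|^{-1}$.

Apply Green's formula to $F$ and the harmonic function $\bar h$. The boundary terms on $|w|=R$ are $O(R^{-2/3})$. Those on a circle $|z|=r$ around a finite branch point are $O(r)$. Hence $\int|h|^2=0$.

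\step{Step 2: The Hopf differential, and case (i)}
The product $F_w\,(\bar F)_w$ is holomorphic and $\gamma$-invariant, so it is a function of $w$. At a branch value $w_0$ it is $O(|w-w_0|^{-2/3})$, so it is entire. It is bounded at infinity, so it is a constant $c_*$.

Suppose that $c_*=0$. Then $F$ or $\bar F$ is a meromorphic function on $\Sigma$, with at most three poles counted with multiplicity. But it vanishes to order at least two at each of the finite branch points, and there are at least $g+1\ge2$ of those. This is impossible, so $c_*\ne0$. In case (i), however, the product tends to $0$ at infinity. This excludes case (i).

\step{Step 3: Case (ii)}
Now $|c_*|=|cc'|\ne0$. Suppose first that $|c|=|c'|$, and put $\ell=cw+c'\wb$. On the given sheet, $F=\ell+\text{const}+v+O(|w|^{-2})$, with $v$ homogeneous of degree $-1$. In $\Re\oint\bar F\partial_rF$, the cross terms between $\ell$ and $v$ cancel. Thus
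$$\lim_{R\to\infty}\int_{\{|w|<R\}}\big(|\nabla F|^2-|\nabla\ell|^2\big)=0,$$
where we integrate over the three sheets. Since $|F_w||F_{\wb}|=|c|^2$, the integrand equals $2(|F_w|-|F_{\wb}|)^2$. So $|F_w|\equiv|F_{\wb}|$. This contradicts \eqref{lead}, because $\delta_p\ne0$.

Hence $|c|\ne|c'|$. The three zeros of $F$ above $x$ are then nondegenerate, with the same index $\pm1$. Each branch point is a zero of index $\pm2$. These indices have an odd sum, while the indices of a complex function with isolated zeros on $\Sigma$ add up to $0$. So $F$ vanishes above a second regular value $x'$.

Translate so that $x'=0$. Step 1, applied at both $x$ and $x'$, shows that $F$ and $F/|w|^2$ are both harmonic. This gives $F=wF_w+\wb F_{\wb}$. Differentiating in $w$, we get $F_{ww}=0$. So $F_w$ is constant, and it vanishes by equivariance. This contradicts $c_*\ne0$.
\end{proof}

\begin{proof}[Proof of proposition \ref{cover}]
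Take $F$ from lemma \ref{linear}. By lemma \ref{nozero} and \eqref{lead}, its zeros are the positive branch points, with index $-2$, and the negative ones, with index $2$. So there are $g/2+1$ points of each kind, and $g$ is even. A cyclic cover of the sphere is determined by its local monodromies. Hence the cover is \eqref{curve}, with $G\circ\gamma=\omega G$, where $P$ vanishes at the positive branch values and $Q$ at the negative ones.

Lemma \ref{nozero} also shows that evaluation at a regular point is injective on $\J$. Therefore $\J=\C F$. It remains to exclude $g=2$.

\step{Step 1: The form of $F$ in genus two}
Some M\"obius involution of $S$ exchanges the two roots of $P$ and also the two roots of $Q$. So we may take $P=w^2-1$ and $Q=w^2-\kappa$, with $\kappa\ne0,1$. The map $(w,G)\mapsto(-w,G)$ acts on $\J$ and fixes the regular points above $w=0$. Hence $F$ is invariant under it. Put
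$$\varphi=\frac G{PQ},\qquad\psi=\frac1{GPQ}.$$

Since $F$ is biharmonic, $F_{ww}=\sigma_0+\wb\sigma_1$, where $\sigma_0,\sigma_1$ are holomorphic and satisfy $\sigma_j\circ\gamma=\omega\sigma_j$. By \eqref{expansion}, they are $O(z^{-2})$ at the positive points and $O(z^{-4})$ at the negative ones. These are exactly the orders of $\varphi$. From $F=|w|^2\tilde F(1/w)$ we get $F_{ww}=\wb w^{-3}\tilde F_{\tilde w\tilde w}$, so $\sigma_j=O(w^{-3})$ at infinity.

Thus $\sigma_0/\varphi$ and $\sigma_1/\varphi$ are polynomials in $w$ of degree at most one. The same argument applies to $\bar F$ and $\psi$. Since $F$ is even,
\begin{equation}\label{hess}
F_{ww}=(c_0+c_1|w|^2)\varphi,\qquad(\bar F)_{ww}=(d_0+d_1|w|^2)\psi .
\end{equation}
By \eqref{lead} and lemma \ref{nozero}, neither $(c_0,c_1)$ nor $(d_0,d_1)$ is zero.

Consider the positive point above $w=1$, and compare \eqref{hess} with \eqref{expansion}, centered at $1$. We find that $(A',B')$ is a nonzero multiple of $(c_0+c_1,c_1)$, and $(A,B)$ a nonzero multiple of $(d_0+d_1,d_1)$. The condition $AB'=A'B$ becomes
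\begin{equation}\label{balance}
c_1d_0=c_0d_1 .
\end{equation}

\step{Step 2: A second element of $\J$}
The function $G_0=\frac3{2(1-\kappa)}G$ satisfies $G_0'=w\varphi$. Define
$$F_1=wF_w-(c_0+c_1|w|^2)G_0 .$$
Differentiating and using \eqref{hess}, we obtain
\begin{equation}\label{hess1}
(F_1)_{ww}=c_0\varphi,\qquad(\bar F_1)_{ww}=d_1|w|^2\psi .
\end{equation}
So $F_1$ is biharmonic. It is equivariant, and $F_1/|w|^2$ is smooth above $\infty$.

Near a branch value $w_0$, \eqref{hess1} shows that $(F_1)_{ww}$, $(F_1)_{\wb\wb}$ and $\nabla(F_1)_{w\wb}$ are $O(|w-w_0|^{-4/3})$. Integrating, we get $(F_1)_{w\wb}=O(|z|^{-1})$ and $F_1=\text{const}+O(|z|^2)$. The constant vanishes by equivariance. Thus $F_1\in\J$, and $F_1=\tau F$ for some $\tau\in\C$.

Comparing \eqref{hess} with \eqref{hess1} gives
$$(c_0,0)=\tau(c_0,c_1),\qquad(0,d_1)=\bar\tau(d_0,d_1).$$
If $\tau=0$, then $c_0=d_1=0$, and so $c_1d_0\ne0$. If $\tau\ne0$, then $c_1=d_0=0$, and so $c_0d_1\ne0$. Both cases contradict \eqref{balance}. Hence $g\ne2$.
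\end{proof}

\appendix
\section{Appendix}

\subsection{Density formulas}

Let $\Phi$ be a branched conformal immersion of a closed surface, with finite total curvature. For $y\in\R^3$, let $\Theta(y)$ be the sum of the multiplicities of the preimages of $y$. The Li--Yau inequality \cite{LY} holds in the form of the identity
\begin{equation}\label{liyau}
W(\Phi)=4\pi\Theta(y)+W(\iota_y\circ\Phi).
\end{equation}
It follows from the M\"obius invariance of $(H^2-K)\,dA$ and the Gauss--Bonnet formula with branch points and ends; see \cite{KL} for branched surfaces.

\begin{lem}\label{density}
Let $X$ be a complete, connected, possibly branched minimal surface of finite total curvature, whose ends have total multiplicity $N$. If $X$ has density at least $N$ at some point, then its image is a plane.
\end{lem}

\begin{proof}
The density at infinity is $N$. If the density at $x_0$ is at least $N$, the monotonicity formula gives $\langle X-x_0,\n\rangle\equiv0$. Differentiating, we see that the tangent vector $X-x_0$ lies in the kernel of the second fundamental form. Since that form is tracefree, it vanishes.
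\end{proof}

\subsection{Local compactness}

The following statement combines the estimate on the conformal factor of \cite{LRGreen} with the $\varepsilon$-regularity theorem of \cite{Riv}. It is the usual first step in extracting bubbles; see \cite{BR14,LR}.

\begin{prop}\label{localcomp}
In the setting of theorem \ref{weak}, $\|\nabla\lambda_k\|_{L^{2,\infty}}$ and $\|\nabla\n_k\|_{L^2}$ are bounded in conformal charts. These norms are invariant under rescaling of the domain and under similarities of $\R^3$.

Conversely, consider conformal Willmore immersions of disks that exhaust $\C$, for which these two norms are bounded. After extraction and composition with similarities, they converge in $C^\infty_{\rm loc}$, away from a finite set, to a conformal immersion.
\end{prop}

\begin{lem}\label{ball}
Consider a sequence of closed immersed surfaces with bounded Willmore energy, or of complete minimal surfaces of finite total curvature whose ends have bounded total multiplicity. Then the area in any ball of radius $r$ is at most $Cr^2$, and a subsequence avoids some fixed ball.
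\end{lem}

\begin{proof}
L. Simon's monotonicity formula \cite{Sim} gives the area bound. It also gives a constant $c>0$ such that
$$r^{-2}\mathrm{Area}(B_{2r}(x))+W(B_{2r}(x))\ge c$$
whenever $B_r(x)$ meets the surface. Place about $r^{-3}$ disjoint balls $B_{2r}(x_i)$ in the unit cube. If a surface meets every $B_r(x_i)$, summing gives $r^{-3}\le C(r^{-2}+1)$. This fails for a fixed small $r$. So each surface misses one of these finitely many balls, and a subsequence misses the same one.
\end{proof}

\end{document}
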